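# Non-Noetherian symbolic Rees algebras in three variables over every field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sannai and Tanaka showed that the polynomial ring in twelve variables over any field has a prime ideal whose symbolic Rees algebra is not Noetherian. We lower twelve to three, which is optimal. Our primes define explicit curves $(t^a,\ t^b+t^{b'},\ t^c)$. More generally, every regular local ring of dimension at least three, including those of mixed characteristic, has such a prime of dimension one. We also give monomial curves in $\mathbb A^4$ with non-Noetherian symbolic Rees algebra in every characteristic.

## 1. Introduction

For a prime ideal $P$ of a Noetherian ring $R$, let $P^{(m)}=P^mR_P\cap R$ and
$$\mathcal R_s(P)=\bigoplus_{m\ge0}P^{(m)}.$$
This ring is Noetherian if and only if it is a finitely generated $R$-algebra. Cowsik [Co] asked whether it is Noetherian when $R$ is regular.

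### Previous results

- In characteristic zero there are counterexamples in three variables, due to Roberts [Ro]. Goto, Nishida and Watanabe [GNW] found counterexamples among space monomial curves, but their algebras become Noetherian in positive characteristic.
- As noted in [ST], Roberts's method can be adapted to fields that are not algebraic over a finite field.
- Over an arbitrary field, Sannai and Tanaka [ST] constructed homogeneous prime counterexamples in **twelve** variables, and in **six** variables if the field is algebraically closed. To our knowledge, these are the best bounds in the literature for prime ideals over $\mathbb F_p$ and $\overline{\mathbb F}_p$.
- Kurano [Ku] proved that the ideal of $2\times2$ minors of $\begin{pmatrix}x^7&y^2&z\\ y^{11}&z&x^{10}\end{pmatrix}$ has a non-Noetherian symbolic Rees algebra exactly when the characteristic is not $2$ or $3$. This ideal is in three variables, but it is **not prime**.

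### New results

Fix a prime number $p$. Put
$$(r,D)=\begin{cases}(1,2)&\text{if }p\text{ is odd},\\ (3,5)&\text{if }p=2,\end{cases}\qquad L=D(p+1),\qquad n=L^2 .$$
Choose an integer $c>L/p$ with $c\equiv r\pmod D$ and $\gcd(c,L)=1$. Set
$$\alpha=c+L,\quad \beta=pc-L,\quad a=DL\alpha,\quad b=DL\beta,\quad d=\alpha\beta,\quad \tau=Dd .$$
Then $a+b=nc$. There are arbitrarily large such $c$: take $c\equiv1\pmod L$ for odd $p$, and $c\equiv 8\pmod{15}$ for $p=2$. If $c\ge n$, then $d>nc$, so the numerical hypotheses below can always be met. This notation is fixed throughout.

**Theorem A.** *Let $K$ be a field of characteristic $p$ or $0$, and assume $d>nc$. Let $P$ be the kernel of*
$$K[x,y,z]\to K[t],\qquad x\mapsto t^a,\quad y\mapsto t^b+t^{d-a},\quad z\mapsto t^c .$$
*Then $\mathcal R_s(P)$ is not Noetherian.*

This follows from a more general local statement.

**Theorem B.** *Let $R$ be a regular local ring of dimension $q\ge3$ whose residue field has characteristic $p$ or $0$. Let $x,y,z,x_4,\dots,x_q$ be a regular system of parameters, and assume $d>nc$. Then the kernel $P$ of*
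$$R\to R[t]/(x-t^a,\ y-t^b-t^{d-a},\ z-t^c,\ x_4,\dots,x_q)$$
*is prime, $R/P$ is one-dimensional and analytically irreducible, and $\mathcal R_s(P)$ is not Noetherian.*

For example, Theorem B applies to $\overline{\mathbb F}_p[[x,y,z]]$ and to $\mathbb Z_p[[x,y]]$. It determines exactly where counterexamples exist.

**Corollary C.** *Let $K$ be any field.*

1. *A regular Noetherian ring has a prime with non-Noetherian symbolic Rees algebra if and only if its dimension is at least $3$.*
2. *$K[x_1,\dots,x_q]$ has such a prime of height $h$ if and only if $2\le h\le q-1$.*
3. *If $q\ge4$, then $K[x_1,\dots,x_q]$ has such a prime that is homogeneous for the standard grading. For algebraically closed $K$, the bound $4$ is optimal.*

With one more variable, the curve in Theorem A can be taken monomial.

**Theorem D.** *Let $K$ be a field of characteristic $p$ or $0$, and assume $\tau\ge nc$. Then the prime ideal of the monomial curve $(t^a,t^b,t^c,t^d)$ in $\mathbb A^4_K$ has a non-Noetherian symbolic Rees algebra.*

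Here are some instances. The two columns use different values of $c$.

| $p$ | curve in Theorem A | $(a,b,c,d)$ in Theorem D |
|---|---|---|
| 2 | $(t^{9600},\ t^{15825}+t^{17408},\ t^{113})$ | $(2850,2325,23,1178)$ |
| 3 | $(t^{432},\ t^{784}+t^{891},\ t^{19})$ | $(272,304,9,323)$ |
| 5 | $(t^{840},\ t^{2472}+t^{2765},\ t^{23})$ | $(552,1032,11,989)$ |

Goto and Watanabe conjectured that monomial curves in $\mathbb A^3$ have Noetherian symbolic Rees algebras in positive characteristic (see [ST]). We do not settle this conjecture. Theorems A and D show that its conclusion fails for every $p$ once one extra term or one extra variable is allowed.

### Method and sources

In §2 we prove a vanishing theorem for Laurent polynomials supported in a triangle depending on $p$. Geometrically, it gives a nef divisor that is not semiample on a blown-up toric surface. Such divisors on surfaces over finite fields were first found by Totaro [To]. The link between semiampleness and symbolic Rees algebras was developed by Cutkosky [Cu].

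Counting lattice points column by column follows González and Karu [GK]. For $p=5$ our triangle is Kurano's [Ku]. His argument is cohomological. Ours uses two derivations and gives an example for every $p$, including $2$ and $3$.

In §3 we realize the triangle by a grading of the hypersurface $XY=Z^n$ in $\mathbb A^4$. In §4 we degenerate an arbitrary regular local ring to this hypersurface by treating $xy-z^n$ as a new variable. This is in the spirit of the toric degenerations of branches in [GT]. Deducing the failure of finite generation from initial forms is an idea of Roberts [Ro]. The proof of Theorem D adapts the idea in [ST] of using a surface cut out by equations of low degree.

The proofs use only standard commutative algebra.

## 2. Laurent polynomials supported in a triangle

Put $\sigma=-r/D$. We use the following properties:
$$\gcd(r,D)=1,\qquad p\nmid rD,\qquad -1<\sigma<-1/p. \tag{2.1}$$
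For real $N\ge0$ define
$$\rho_N(i)=\min\Big\{\frac{p+1}{p}\,i,\ (p+1)(N-i)\Big\},\qquad \Delta_N=\{(i,j)\in\mathbb R^2:\ \sigma i\le j\le\sigma i+\rho_N(i)\}.$$
Thus $\Delta_N=N\Delta_1$ is a triangle with *left vertex* $(0,0)$ and right vertex $(N,\sigma N)$. Its vertical slice, or *column*, over $i\in[0,N]$ has length $\rho_N(i)$. For $e\ge0$,
$$\{i\in\mathbb R:\rho_N(i)\ge e\}=\Big[\frac{pe}{p+1},\ N-\frac e{p+1}\Big]. \tag{2.2}$$
This interval has length $N-e$ if $e\le N$, and is empty otherwise.

Let $K$ be a field, and put
$$\Lambda=K[s^{\pm1},u^{\pm1}],\qquad v=u-1,\qquad \mathfrak a=(s-1,u-1).$$
We say that $g\in\Lambda$ is *supported in* a set if the exponents of all its monomials lie in that set. We expand $g$ in two ways:
$$g=\sum_i g_i(u)s^i=\sum_{e\ge0}G_e(s)v^e\in K[s^{\pm1}][[v]].$$
The coefficient of $s^i$ in $G_e$ is the coefficient of $v^e$ in $g_i$. If $g\in\mathfrak a^m$, then $(1-s)^{m-e}$ divides $G_e$ for all $e\le m$.

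We repeatedly use the following elementary fact.

> **(∗)** Suppose a nonzero Laurent polynomial in one variable $\xi$ is divisible by $(\xi-1)^k$ and supported in a real interval $[i_0,i_1]$. Then $i_1-i_0\ge k$. If equality holds, then $i_0\in\mathbb Z$ and the polynomial is a scalar multiple of $\xi^{i_0}(\xi-1)^k$.

**Lemma 2.1.** *Let $\Delta'$ be a translate of $\Delta_N$ by a real vector, and let $m\ge1$.*

(a) *If a nonzero $g\in\mathfrak a^m$ is supported in $\Delta'$, then $m\le N$.*

(b) *If $N\ge m+1$, then $\Lambda/\mathfrak a^m$ is spanned by the monomials whose exponents lie in $\Delta'$ and differ from its left vertex.*

*Proof.* (a) Let $e$ be minimal with $G_e\ne0$. Each $g_i$ is divisible by $v^e$, so the nonzero $g_i$ lie in columns of length at least $e$. By (2.2), $e\le N$ and $G_e$ is supported in an interval of length $N-e$. If $m\le e$, we are done. Otherwise (∗) gives $m-e\le N-e$.

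(b) Filter $\Lambda/\mathfrak a^m$ by powers of $v$. The successive quotients are $v^eK[s^{\pm1}]/(s-1)^{m-e}$ for $0\le e<m$.

By (2.2), there are $m-e$ consecutive integers $i$ whose columns have length at least $e+1$. Each such column contains $e+1$ consecutive lattice points, so it supports a polynomial $s^iu^{j_i}v^e$. Modulo $v^{e+1}$ these polynomials equal $s^iv^e$, so they span the $e$-th quotient. None of these columns contains the left vertex. ∎

The next theorem is the only place where the characteristic matters.

**Theorem 2.2.** *Let $K$ have characteristic $p$ or $0$, and let $N\ge1$ be an integer. If $g\in\mathfrak a^N$ is supported in $\Delta_N$, then the constant term of $g$ is zero.*

*Proof.* We may assume that $K$ is algebraically closed. Suppose $g$ is a counterexample with $N$ minimal, normalized to have constant term $1$.

**Step 1: the characteristic is $p$, and $p\mid N$.**

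The columns over $0$ and $N$ are single points. So $g_0=1$, and (∗) gives $G_0=(1-s)^N$. It follows that $D\mid N$ and $g_N=(-1)^Nu^{\sigma N}$.

The column over $1$ lies in $[\sigma,\sigma+1+1/p]$. By (2.1), the only integer in this interval is $0$, so $g_1$ is constant. Hence $G_1$ is supported in $[2,N]$. It is divisible by $(1-s)^{N-1}$, so $G_1=0$ by (∗).

The coefficient of $s^N$ in $G_1$ is the image of the integer $(-1)^N\sigma N$. This is a contradiction in characteristic $0$. In characteristic $p$ it gives $p\mid N$.

**Step 2: the first term that is not a $p$-th power.**

The polynomial $g$ is not a $p$-th power, since its $p$-th root would be a counterexample for $N/p$. So there is a least $e$ such that
$$G_ev^e\notin K[s^{\pm p}][[v^p]].$$
Indeed, otherwise both partial derivatives of $g$ would vanish. Since $G_0=(1-s)^N$, we have $e\ge1$.

Let $\theta=s\,\partial/\partial s$ and $\eta=u\,\partial/\partial u$. Both derivations kill $G_fv^f$ for $f<e$. Thus $v^e\mid\theta g$ and $v^{e-1}\mid\eta g$. In terms of columns,
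$$v^e\mid g_i\ \text{ if }p\nmid i,\qquad\qquad v^{e-1}\mid\eta g_i\ \text{ for all }i. \tag{2.3}$$
Put
$$M=N-e,\qquad \kappa=\frac{pe}{p+1},\qquad \kappa'=\kappa+M,$$
so that $I=[\kappa,\kappa']$ is the interval (2.2).

*We claim that $s^ig_i$ is a $p$-th power for every integer $i\notin I$.* We may assume $0\le i\le N$, and we have $\rho_N(i)<e$.

- If $p\nmid i$, then $g_i=0$ by (2.3) and (∗).
- If $p\mid i$, then $\rho_N(i)$ is an integer, so $\rho_N(i)\le e-1$. Suppose $\eta g_i\ne0$. By (2.3) and (∗), $\sigma i$ is an integer and $u^{\sigma i}$ occurs in $\eta g_i$. But then $p\mid\sigma i$, whereas all exponents in $\eta g_i$ are prime to $p$. Hence $\eta g_i=0$.

This proves the claim. As $g$ is not a $p$-th power, $I$ is nonempty, so $M\ge0$. The claim also shows:
$$\theta G_f\text{ is supported in }I\text{ for all }f,\qquad G_f\text{ is supported in }I\text{ if }p\nmid f. \tag{2.4}$$

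**Step 3: $p\nmid e$ and $\kappa\in p\mathbb Z$.**

Note first that if $\kappa=pe/(p+1)$ is an integer, then it is divisible by $p$.

Suppose $p\mid e$. Then $\theta G_e\ne0$ by the choice of $e$. Also $p\mid M$, so $\theta$ kills $(1-s)^M$, and therefore $(1-s)^M$ divides $\theta G_e$. By (2.4) and (∗), $\kappa$ is an integer and $s^\kappa$ occurs in $\theta G_e$. This is impossible because $p\mid\kappa$.

Hence $p\nmid e$. Now (2.4) and (∗) apply to $G_e$ itself. They give $\kappa\in p\mathbb Z$ and
$$G_e=\gamma s^\kappa(1-s)^M,\qquad\gamma\in K^\times .$$
Moreover $\kappa'\equiv M\equiv-e\not\equiv0\pmod p$.

**Step 4: three columns.**

*The column over $\kappa'$.* It has length $e$. The polynomial $g_{\kappa'}$ is nonzero by Step 3, and it is divisible by $v^e$ by (2.3). By (∗), $D\mid\kappa'$ and
$$g_{\kappa'}=(-1)^M\gamma\,u^{\sigma\kappa'}v^e.$$
Since $p\nmid\sigma\kappa'$, the coefficient of $v^{e+1}$ in $g_{\kappa'}$ is **nonzero**.

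Furthermore, $D$ divides $N-\kappa'=\kappa/p$. Hence $\sigma\kappa\in p\mathbb Z$, so $u^{\sigma\kappa}\equiv1\pmod{v^2}$. Also $D\mid M$, so $M\ge2$.

*The column over $\kappa+1$.* It lies in $[\sigma\kappa+\sigma,\ \sigma\kappa+e+\sigma+1+1/p]$. By (2.1), its integer points lie in $[\sigma\kappa,\sigma\kappa+e]$. Since $p\nmid\kappa+1$, (2.3) and (∗) show that $g_{\kappa+1}$ is a scalar multiple of $u^{\sigma\kappa}v^e$. So the coefficient of $v^{e+1}$ in $g_{\kappa+1}$ is **zero**.

*The column over $\kappa$.* It equals $[\sigma\kappa,\sigma\kappa+e]$. Since $p\mid\sigma\kappa$, the polynomial $\eta g_\kappa$ is supported in $[\sigma\kappa+1,\sigma\kappa+e]$. By (2.3) and (∗), it is a scalar multiple of
$$e\,u^{\sigma\kappa+1}v^{e-1}=\eta(u^{\sigma\kappa}v^e).$$
Thus $g_\kappa$ is a scalar multiple of $u^{\sigma\kappa}v^e$ plus a $p$-th power. So the coefficient of $v^{e+1}$ in $g_\kappa$ is **zero if $p\nmid e+1$**.

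**Step 5: the contradiction.**

Put
$$H=\begin{cases}G_{e+1}&\text{if }p\nmid e+1,\\ \theta G_{e+1}&\text{if }p\mid e+1.\end{cases}$$
By (2.4), $H$ is supported in $I$. By Step 4, together with $p\mid\kappa$ and $p\nmid\kappa'$, the monomial $s^{\kappa'}$ occurs in $H$, while $s^\kappa$ and $s^{\kappa+1}$ do not. So $H$ is nonzero and supported in an interval of length $M-2$.

On the other hand, $(1-s)^{M-1}$ divides $G_{e+1}$. If $p\mid e+1$, then $p\mid M-1$, so it also divides $\theta G_{e+1}$. In both cases $(1-s)^{M-1}$ divides $H$. This contradicts (∗). ∎

## 3. A graded hypersurface

Give the variables $X,Y,Z,W$ the degrees $a,b,c,d$. Since $a+b=nc$, the ring
$$A=K[X,Y,Z,W]/(XY-Z^n)$$
is graded. Let $\Gamma\cong\mathbb Z^3$ be the group of Laurent monomials in $X,Z,W$. Setting $Y=Z^n/X$ identifies $A$ with the subring of $K[\Gamma]$ spanned by the monomials
$$X^\lambda Z^\mu W^h\qquad\text{with}\qquad h\ge0,\quad \mu\ge0,\quad n\lambda+\mu\ge0. \tag{3.1}$$
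The ideal $\mathfrak q=(Y,Z,W)A$ is spanned by those monomials (3.1) that are not powers of $X$.

Introduce linear coordinates on $\Gamma\otimes\mathbb R$ by
$$N=\frac{a\lambda+c\mu+dh}{\tau},\qquad i=\frac{\mu/\alpha+ph}{L},\qquad j=\frac{h-ri}{D}.$$
Using $(p+1)a=n\alpha$, $(p+1)c=\alpha+\beta$ and $(p+1)\tau=L\alpha\beta$, we find
$$h=D(j-\sigma i),\qquad \mu=\alpha(Li-ph),\qquad n\lambda+\mu=\beta\big(L(N-i)-h\big). \tag{3.2}$$
So the inequalities (3.1) say exactly that $(i,j)\in\Delta_N$. The powers of $X$ are the monomials with $(i,j)=(0,0)$.

**Lemma 3.1.** *The map $(i,j)$ is an isomorphism from the degree-zero subgroup of $\Gamma$ onto $\mathbb Z^2$.*

*Proof.* Let $N=0$. From (3.2) and $p\alpha-\beta=(p+1)L$ we get
$$D\lambda=h-ci,\qquad\text{that is,}\qquad \lambda=j-\frac{c-r}{D}\,i.$$
Here $(c-r)/D$ is an integer. So if $i,j\in\mathbb Z$, then $\lambda,\mu,h\in\mathbb Z$.

Conversely, suppose $\lambda,\mu,h\in\mathbb Z$. Then $ci=h-D\lambda$ and $\alpha Li=\mu+p\alpha h$ are integers. Since $\gcd(c,\alpha L)=1$, we get $i\in\mathbb Z$, and then $j\in\mathbb Z$. ∎

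Let $s,u\in\Gamma$ be the degree-zero monomials corresponding to $(1,0)$ and $(0,1)$. Since $\gcd(a,c)=1$, we can choose $t\in\Gamma$ of degree $1$. Then $t,s,u$ is a basis of $\Gamma$, and $K[\Gamma]=\Lambda[t^{\pm1}]$.

For $\ell\ge0$, the space $t^{-\ell}A_\ell\subset\Lambda$ consists of all Laurent polynomials supported in a certain translate of $\Delta_{\ell/\tau}$. Its subspace $t^{-\ell}\mathfrak q_\ell$ is obtained by omitting the left vertex.

**Proposition 3.2.** *Let $K$ have characteristic $p$ or $0$, and let $m\ge1$.*

(a) *If $0\ne g\in A_\ell$ and $t^{-\ell}g\in\mathfrak a^m$, then $\ell\ge\tau m$. If moreover $\ell=\tau m$, then $g\in\mathfrak q$.*

(b) *If $\ell\ge\tau(m+1)$, then $t^{-\ell}\mathfrak q_\ell\to\Lambda/\mathfrak a^m$ is surjective.*

*Proof.* The inequality in (a) and statement (b) are Lemma 2.1. Suppose in (a) that $\ell=\tau m$ and $g\notin\mathfrak q$. Then $a\mid\ell$, and $g/X^{\ell/a}$ is an element of $\mathfrak a^m$ supported in $\Delta_m$ with nonzero constant term. This contradicts Theorem 2.2. ∎

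We will apply Proposition 3.2 through the following criterion.

**Lemma 3.3.** *Let $P$ be a prime of a Noetherian ring $R$. Let $\nu:R\to\mathbb R_{\ge0}\cup\{\infty\}$ satisfy $\nu(fg)=\nu(f)+\nu(g)$ and $\nu(f+g)\ge\min\{\nu(f),\nu(g)\}$. Put $\nu_m=\inf\nu(P^{(m)})$. Suppose there is a constant $C$ such that*
$$\tau m<\nu_m\le\tau m+C\qquad\text{for all }m\ge1.$$
*Then $\mathcal R_s(P)$ is not Noetherian.*

*Proof.* Suppose it is generated over $R$ in degrees at most $m_0$. Put $\tau'=\min_{1\le m\le m_0}\nu_m/m$, so that $\tau'>\tau$. Then $\nu_m\ge\tau'm$ for all $m$. This contradicts the upper bound for large $m$. ∎

## 4. Regular local rings: proof of Theorem B

Let $\mathfrak m$ be the maximal ideal of $R$, and put
$$K=R/\mathfrak m,\qquad \mathfrak c=(x_4,\dots,x_q),\qquad w=xy-z^n.$$
For $f\in R$, let $\nu(f)$ be $a$ times the order of the image of $f$ in the discrete valuation ring $R/(y,z,\mathfrak c)$. We will verify the hypothesis of Lemma 3.3.

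### 4.1. An auxiliary regular local ring

The monomials $X$, $Z$, $Z^n/X$ and $W/X$ in $\Gamma$ have positive degrees $a$, $c$, $b$ and $d-a$. So they are multiples of $t$ in the subring $R[t,s^{\pm1},u^{\pm1}]$ of $R[\Gamma]$. Define
$$B=R[t,s^{\pm1},u^{\pm1}]\Big/\Big(x-X,\ \ z-Z,\ \ y-\frac{Z^n+W}{X}\Big).$$
In $B$ we have $w=W$, and
$$B[1/t]=R[\Gamma]/(x-X,\ z-Z,\ w-W)=R[1/(xzw)]. \tag{4.1}$$
The assumption $d>nc$ means that $d-a>b$. Hence, in $B$,
$$y\equiv Z^n/X\pmod{t^{b+1}}. \tag{4.2}$$

Let $R'$ be the localization of $B$ at $(\mathfrak m,t,s-1,u-1)$. The corresponding localization of $R[t,s^{\pm1},u^{\pm1}]$ is regular of dimension $q+3$. In it, the three relations defining $B$, together with
$$t,\ s-1,\ u-1,\ x_4,\dots,x_q, \tag{4.3}$$
form a regular system of parameters. Therefore $R'$ is regular, with regular system of parameters (4.3). Also $R'/(t,\mathfrak c)=\Lambda_{\mathfrak a}$.

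Let $\mathfrak n=(s-1,u-1,\mathfrak c)R'$. This ideal is prime, its powers are $\mathfrak n$-primary, and $V=R'/\mathfrak n$ is a discrete valuation ring with uniformizer $t$. By construction, $V$ is the localization at $(\mathfrak m,t)$ of
$$R[t]/(x-t^a,\ y-t^b-t^{d-a},\ z-t^c,\ \mathfrak c).$$
Because $t^c=z$, this last ring is finite over $R$ and already local. So it equals $V$. It follows that $P$ is the contraction of $\mathfrak n$, and that $R/P$ is a one-dimensional domain.

Since $t\notin\mathfrak n$, (4.1) gives $R'_{\mathfrak n}=R_P$. In particular, $V$ and $R/P$ have the same fraction field. So the normalization of $R/P$ is the discrete valuation ring $V$, which is finite over $R/P$. Hence $R/P$ is analytically irreducible. We also obtain
$$P^{(m)}=\{f\in R:\ \text{the image of }f\text{ in }R'\text{ lies in }\mathfrak n^m\}. \tag{4.4}$$

### 4.2. The lower bound

Assign the weights $a,b,c,d$ to $x,y,z,w$. Let $I_\ell\subset R$ be the ideal generated by $\mathfrak c$ and the monomials in $x,y,z,w$ of weight at least $\ell$. Then $I_0=R$ and $I_1=\mathfrak m$.

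The graded ring $\bigoplus_\ell I_\ell/I_{\ell+1}$ is a quotient of $K[X,Y,Z,W]$. The element $XY-Z^n$ maps to zero, because $xy-z^n=w\in I_d\subset I_{nc+1}$. So there are surjections $A_\ell\to I_\ell/I_{\ell+1}$.

Put $\bar R=R'/\mathfrak cR'$. The ideal $I_\ell$ maps into $t^\ell\bar R$. By (4.2), the composite
$$A_\ell\to I_\ell/I_{\ell+1}\to t^\ell\bar R/t^{\ell+1}\bar R\cong\Lambda_{\mathfrak a} \tag{4.5}$$
is $g\mapsto t^{-\ell}g$.

We claim that
$$P^{(m)}\subset(y,z)+I_{\tau m+1}\qquad\text{for all }m\ge1. \tag{4.6}$$
Let $f\in P^{(m)}$. We may assume that $f\in I_\ell\setminus I_{\ell+1}$ for some $\ell\le\tau m$. Choose $g\in A_\ell$ mapping to the class of $f$; it is nonzero.

In $\bar R$ write $f=t^\ell f'$. By (4.4), $t^\ell f'$ lies in $(s-1,u-1)^m\bar R$. This ideal is primary and its radical does not contain $t$, so $f'$ lies in it too. Reducing modulo $t$ and using (4.5), we get
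$$t^{-\ell}g\in\mathfrak a^m\Lambda_{\mathfrak a}\cap\Lambda=\mathfrak a^m.$$
By Proposition 3.2(a), $\ell=\tau m$ and $g\in\mathfrak q$. Since $w\in(y,z)$, this proves (4.6).

Modulo $(y,z,\mathfrak c)$, the ideal $I_{\tau m+1}$ is generated by the powers $x^\lambda$ with $a\lambda>\tau m$. Therefore $\nu_m>\tau m$.

### 4.3. The upper bound

Fix $m\ge1$, and let $\ell$ be the least multiple of $a$ with $\ell\ge\tau(m+1)$. Let $J\subset R$ be the ideal generated by the monomials in $x,y,z,w$ of weight at least $\ell$ that involve at least one of $y,z,w$. Then $J\subset(y,z)$.

The ring $R'/\mathfrak n^m$ has a finite filtration whose quotients are finite $V$-modules, so it is a finite $R$-module. Hence so is
$$E=t^\ell\,(R'/\mathfrak n^m).$$
The image $\bar J$ of $J$ in $R'/\mathfrak n^m$ is an $R$-submodule of $E$.

We have $R'/\big((t,\mathfrak c)+\mathfrak n^m\big)=\Lambda/\mathfrak a^m$. Let $k\ge0$. By Proposition 3.2(b) and (4.5), the generators of $J$ of weight $\ell+k$, divided by $t^{\ell+k}$, span this quotient over $K$. Multiplying back by $t^{\ell+k}$ gives
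$$t^kE\subset\bar J+t^{k+1}E+\mathfrak cE .$$
Apply this for $k=0,\dots,a-1$. Since $t^aR'=xR'$, we obtain
$$E=\bar J+xE+\mathfrak cE.$$
By Nakayama's lemma, $E=\bar J$.

The image of $x^{\ell/a}$ lies in $E$. So by (4.4) there is $f\in J$ with $x^{\ell/a}-f\in P^{(m)}$. As $f\in(y,z)$, we have $\nu(x^{\ell/a}-f)=\ell$. Therefore
$$\nu_m\le\ell\le\tau m+\tau+a.$$
Lemma 3.3 now completes the proof of Theorem B. ∎

## 5. Proofs of Theorem A and Corollary C

Symbolic powers commute with localization. So if $P$ has a non-Noetherian symbolic Rees algebra after localization, then $\mathcal R_s(P)$ is not Noetherian.

*Proof of Theorem A.* The localization of $P$ at $(x,y,z)$ is the prime of Theorem B for $R=K[x,y,z]_{(x,y,z)}$. ∎

*Proof of Corollary C.* Suppose a regular ring has a prime of height $h+1\ge3$. Apply Theorem B to the localization at that prime. Here $p$ is the residue characteristic, or any prime if that characteristic is zero. Contracting gives a prime of height $h$ with non-Noetherian symbolic Rees algebra.

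Conversely, a prime $P$ of height at most one in a regular ring is locally principal, so $P^{(m)}=P^m$ for all $m$. The same equality holds if $P$ is maximal. In both cases $\mathcal R_s(P)$ is the ordinary Rees algebra, which is Noetherian. This proves (1) and (2).

For (3), use (2) to choose a prime $P\subset K[x_1,\dots,x_{q-1}]$ with $\mathcal R_s(P)$ not Noetherian. Homogenize it with respect to $x_q$. The result is a homogeneous prime. After inverting $x_q$, its symbolic Rees algebra becomes isomorphic to $\mathcal R_s(P)[x_q^{\pm1}]$, which is not Noetherian.

Finally, let $K$ be algebraically closed and $q\le3$. Then every homogeneous prime is principal or generated by linear forms, so its symbolic and ordinary powers agree. ∎

## 6. Monomial curves: proof of Theorem D

Let $S=K[X,Y,Z,W]$, graded as in §3, and let $Q\subset S$ be the ideal of the curve. Put
$$F=XY-Z^n,\qquad \varphi=t^{-nc}F.$$
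Since $Y=(Z^n+F)/X$, we have
$$S[1/(XZW)]=K[\Gamma][F]=\Lambda[\varphi][t^{\pm1}].$$
The extension of $Q$ to this ring is generated by the maximal ideal $\mathfrak b=(s-1,u-1,\varphi)$ of $\Lambda[\varphi]$. Hence $Q^{(m)}$ is homogeneous, and for $f\in S_\ell$,
$$f\in Q^{(m)}\iff t^{-\ell}f\in\mathfrak b^m. \tag{6.1}$$
Define $\nu(f)=a\cdot\operatorname{ord}_Xf(X,0,0,0)$. We again verify the hypothesis of Lemma 3.3.

*Lower bound.* Let $f\in Q^{(m)}$ be homogeneous of degree $\ell$ with $f(X,0,0,0)\ne0$, so that $\nu(f)=\ell$. Its image $g\in A_\ell$ does not lie in $\mathfrak q$. Setting $\varphi=0$ in (6.1) gives $t^{-\ell}g\in\mathfrak a^m$. By Proposition 3.2(a), $\ell>\tau m$. Thus $\nu_m>\tau m$.

*Upper bound.* Let $\ell$ be the least multiple of $a$ with $\ell\ge\tau(m+1)$, and let $J=(Y,Z,W)S$. We claim that
$$t^{-\ell}J_\ell\to\Lambda[\varphi]/\mathfrak b^m$$
is surjective. Filter the target by powers of $\varphi$. The successive quotients are $\varphi^e\Lambda/\mathfrak a^{m-e}$ for $0\le e<m$. Since $nc\le\tau$,
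$$\ell-enc\ge\tau(m-e+1).$$
By Proposition 3.2(b), the subspace $t^{-\ell}F^eJ_{\ell-enc}$ maps onto the $e$-th quotient. This proves the claim.

By (6.1), there is therefore $f\in J_\ell$ with $X^{\ell/a}-f\in Q^{(m)}$. So $\nu_m\le\ell\le\tau m+\tau+a$, and Lemma 3.3 applies. ∎

**Remark.** For $p=5$, the triangle $\Delta_1$ is a translate of the triangle with parameter $13/6$ in [Ku, Example 1.4]. Kurano shows there that the Cox ring of the blown-up toric surface is not finitely generated in any characteristic other than $2$ and $3$. By [Ku, Theorem 1.1], this means that no curve on that surface is disjoint from the strict transform $C$ of $\{u=1\}$.

A counterexample to Theorem 2.2 would define an effective divisor numerically equivalent to $NC$ and not containing $C$. Since $C^2=0$, this divisor would be disjoint from $C$. So for $p=5$, Theorem 2.2 holds in every characteristic other than $2$ and $3$, and hence so do Theorems A, B and D. In particular, the single curve
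$$(t^{840},\ t^{2472}+t^{2765},\ t^{23})$$
is a counterexample over every field of characteristic different from $2$ and $3$. Only this remark depends on the results of [Ku].
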